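\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathbb F}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}
\title{On the heritability of the Hall property $\D_\pi$\\ by subgroups of arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite group is a $\D_\pi$-group if its maximal $\pi$-subgroups form one conjugacy class. This property is known to pass to overgroups of $\pi$-Hall subgroups. We determine all subgroups to which it passes. If $2\in\pi$, these are exactly the subgroups that have a $\pi$-Hall subgroup of their own. If $2\notin\pi$, the only further obstruction is an explicit family of linear and unitary composition factors, and we find the best possible divisor of the index that such factors force. We also determine which Hall subgroups of odd order are strongly pronormal, in an arbitrary finite group.
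\end{abstract}

\section{Introduction}

Fix a set $\pi$ of primes, with complement $\pi'$. We write $\pi(n)$ for the set of primes dividing $n$, and $n_\pi$ for the largest divisor of $n$ having all its prime factors in $\pi$. For a finite group $G$ put $\pi(G)=\pi(|G|)$. A subgroup of order $|G|_\pi$ is a {\it $\pi$-Hall subgroup} of $G$. In the notation of \cite{Hall}, $G\in\E_\pi$ means that such a subgroup exists, and $G\in\D_\pi$ means that, in addition, every $\pi$-subgroup is conjugate into it.

Manzaeva \cite{M15}, completing \cite{VMR,M14}, proved that an overgroup of a $\pi$-Hall subgroup of a $\D_\pi$-group is again a $\D_\pi$-group; see also the revised version \cite{MRV}. This solved \cite[Problem 17.44(b)]{Kour}. As noted in \cite{MRV}, the result says precisely that a $\pi$-Hall subgroup $H$ of a $\D_\pi$-group $G$ is {\it strongly pronormal}: for all $K\le H$ and $g\in G$, the group $K^g$ is conjugate in $\langle H,K^g\rangle$ to a subgroup of $H$. Each formulation has a hypothesis that one would like to remove.

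\medskip\noindent{\bf Problem 1.} In a $\D_\pi$-group, does every $\E_\pi$-subgroup satisfy $\D_\pi$, whatever its index?

\medskip\noindent{\bf Problem 2.} Which Hall subgroups are strongly pronormal, if the group is not assumed to satisfy $\D_\pi$?

\medskip
We settle Problem 1 completely, and Problem 2 for Hall subgroups of odd order. Both answers involve one family of simple groups. Let $r(X)$ be the least prime in $\pi\cap\pi(X)$, and let $\tau(X)$ be the set of the remaining ones. Let $e(k,s)$ be the multiplicative order of $k$ modulo an odd prime $s$. For $\eta=\pm1$, let $\PSL_n^\eta(q)$ stand for $\PSL_n(q)$ or $\PSU_n(q)$ respectively.

We call a simple group $S=\PSL_n^\eta(q)$ of characteristic $p$ {\it $\pi$-defective} if $2,p\notin\pi$, $\tau(S)\ne\varnothing$, every $t\in\tau(S)$ divides $q-\eta$ and exceeds $n$, and $r=r(S)$ satisfies
$$e(\eta q,r)=r-1,\qquad (q^{r-1}-1)_r=r,\qquad \Big[\frac n{r-1}\Big]=\Big[\frac nr\Big].$$
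These groups come from the known list of simple groups in $\E_\pi\setminus\D_\pi$ (Lemma~\ref{ED}). They have $n\ge r$. Put
$$\delta(S)=r^{n-1}/\gcd(n,r).$$
For any group $M$, let $\delta(M)$ be the product of the numbers $\delta(S)$ over the $\pi$-defective composition factors $S$ of $M$, counted with multiplicity.

\begin{thm}[Main theorem]\label{main}
Let $M$ be a subgroup of a $\D_\pi$-group $G$.
\begin{enumerate}[\rm(a)]
\item $M\in\D_\pi$ if and only if $M\in\E_\pi$ and $M$ has no $\pi$-defective composition factor. In particular, if $2\in\pi$, then $M\in\D_\pi$ if and only if $M\in\E_\pi$.
\item $\delta(M)$ divides $|G:M|$.
\end{enumerate}
This is best possible: every $\pi$-defective group $S$ with $\pi\subseteq\pi(S)$ lies in a simple $\D_\pi$-group $G$ such that $|G:S|_\pi=\delta(S)$.
\end{thm}

\begin{cor}\label{index}
Let $M$ be an $\E_\pi$-subgroup of a $\D_\pi$-group $G$. If there is no odd $r\in\pi$ such that $r^{r-2}$ divides $|G:M|$, then $M\in\D_\pi$. On the other hand, if $\pi$ is a finite set of at least two odd primes and $r=\min\pi$, then there are examples with $M\notin\D_\pi$ and $|G:M|_\pi=r^{r-2}$.
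\end{cor}

The theorem of \cite{M15,MRV} is the case $|G:M|_\pi=1$. A small example showing sharpness is $\PSU_3(4)<\PSL_3(16)$ with $\pi=\{3,5\}$. The condition $M\in\E_\pi$ is not automatic even if $|G:M|_\pi=1$, as $A_5<\PSL_2(31)$ shows for the same $\pi$.

Wielandt asked which simple groups have all their subgroups in $\D_\pi$; for groups of Lie rank $1$ the answer is given in \cite{Shep}. We do not solve this problem, but we reduce it to a question of existence.

\begin{cor}\label{W}
All subgroups of a $\D_\pi$-group satisfy $\D_\pi$ if and only if they all satisfy $\E_\pi$.
\end{cor}

Nesterov \cite{Nest} showed that Hall subgroups of simple groups need not be strongly pronormal, an example being a $\{2,3\}$-Hall subgroup of $\PSp_{10}(7)$. For odd order we obtain a criterion.

\begin{thm}\label{prn}
Let $2\notin\pi$ and let $H$ be a $\pi$-Hall subgroup of a finite group $G$. Then $H$ is strongly pronormal if and only if $G$ has no $\pi$-defective composition factor $S=\PSL_n^\eta(q)$ with $n>r(S)$.
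\end{thm}

For instance, the $\{5,7\}$-Hall subgroup $7^5{:}5$ of $\SL_6(8)$ is not strongly pronormal. It has a Sylow tower, so \cite[Problem 17.45(c)]{Kour} has a negative answer.

Our results depend on the classification of finite simple groups. The proofs do not use the theorem of \cite{M15,MRV}. From \cite[Step 1]{M15} we take the idea of testing the simple groups in $\E_\pi\setminus\D_\pi$ against property $(*)$ below. The case analysis of maximal subgroups made there is replaced by a comparison of the actions of one group on the $r$-torsion and on the $t$-torsion of a torus.

\section{Notation and preliminary results}

A {\it section} is a quotient of a subgroup. For a group $S$ of Lie type, $W(S)$ is the Weyl group of its $(B,N)$-pair. As in \cite{M15}, a group $X$ {\it satisfies} $(*)$ if each of its $\pi$-subgroups has a normal abelian $\tau(X)$-Hall subgroup.

Two standard facts are used for odd primes $s$. First, with $e=e(k,s)$, the number $(k^m-1)_s$ equals $(k^e-1)_s(m/e)_s$ if $e\mid m$, and $1$ otherwise. Second, a finite group acting faithfully on a lattice $\Lambda$ acts faithfully on $\Lambda/s\Lambda$ (Minkowski's lemma).

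\begin{lem}\label{gen}
Let $A$ be a normal subgroup of $G$.
\begin{enumerate}[\rm(a)]
\item A $\pi$-Hall subgroup $H$ of $G$ gives $\pi$-Hall subgroups $H\cap A$ of $A$ and $HA/A$ of $G/A$. Every $\pi$-subgroup of $G/A$ is the image of a $\pi$-subgroup of $G$ {\rm\cite{Hall,Gr86}}.
\item If $2\notin\pi$, then all $\pi$-Hall subgroups of $G$ are conjugate, and $G\in\E_\pi$ if and only if its composition factors lie in $\E_\pi$ {\rm\cite{Gr87,VR11}}.
\item A group with a nilpotent $\pi$-Hall subgroup lies in $\D_\pi$ {\rm\cite{Wie}}.
\item $G\in\D_\pi$ if and only if $A,G/A\in\D_\pi$ {\rm\cite[Theorem 7.7]{RV06}}.
\end{enumerate}
\end{lem}

By (a), if $G\in\D_\pi$, then every $\pi$-subgroup of a section of $G$ is isomorphic to a section of a $\pi$-Hall subgroup of $G$. By (d), a $\pi$-group acting on a $\D_\pi$-group leaves one of its $\pi$-Hall subgroups invariant.

\begin{lem}[{\cite[Theorems 1 and 5]{VR02}, \cite[Theorem 5.2]{RV06}; see also \cite[\S1]{GRV}, \cite[Lemma 2.11]{BK}}]\label{hall}
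Suppose $\{2,3\}\not\subseteq\pi$. Let $H$ be a proper $\pi$-Hall subgroup of a simple group $S$ with $\tau(S)\neq\varnothing$.
\begin{enumerate}[\rm(a)]
\item If $2\in\pi$, then $S$ is of Lie type, or $S=J_1$ and $H=2^3{:}7$.
\end{enumerate}
Now let $S$ be of Lie type over $\F_q$ of characteristic $p$.
\begin{enumerate}[\rm(a)]\setcounter{enumi}{1}
\item If $p\in\pi$, then $H$ has a normal Sylow $p$-subgroup with abelian quotient.
\item Let $p\notin\pi$, and exclude the case $S={}^2G_2(q)$, $\pi\cap\pi(S)=\{2,7\}$. Then $H$ has a normal abelian $\tau(S)$-Hall subgroup. If also $2\in\pi$, then $\tau(S)\subseteq\pi(q-\varepsilon)$, where $\varepsilon=\pm1$ and $q\equiv\varepsilon\pmod4$.
\item Let $2,p\notin\pi$ and let $S$ not be a Suzuki or Ree group. If $e(q,s)$ is the same for all $s\in\pi\cap\pi(S)$ and $S$ satisfies $(*)$, then $S\in\D_\pi$.
\end{enumerate}
\end{lem}

The next lemma is the part of Revin's criterion \cite[Theorem 3]{R08} that we need. It is read off from Conditions I--VII, reproduced in \cite{GRV}, together with \cite[Lemma 14]{VR02} for Suzuki and Ree groups.

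\begin{lem}\label{Dpi}
Let $G$ be a simple $\D_\pi$-group, not a $\pi$-group, with $\tau=\tau(G)\ne\varnothing$ and $r=r(G)$. Then one of the following holds, where in {\rm(b)--(d)} $G$ is of Lie type over $\F_q$ of characteristic $p$.
\begin{enumerate}[\rm(a)]
\item $G$ is sporadic, $2\notin\pi$, $\tau=\{t\}$, $|G|_r=r$ and $|G|_t<t^{r-1}$.
\item $p\in\pi$, and no prime in $\pi$ divides $|W(G)|$; in particular $2\notin\pi$.
\item $2\in\pi$ and $3,p\notin\pi$; moreover $7\notin\pi$ if $G={}^2G_2(q)$.
\item $2,p\notin\pi$, and one of the following holds:
\begin{enumerate}[\rm(d1)]
\item $G$ is not a Suzuki or Ree group, and $e(q,t)=e(q,r)$ for all $t\in\tau$;
\item $G=\PSL_m^\eta(q)$, $[m/r]\le r-2$, and $e(\eta q,t)=r$ for all $t\in\tau$;
\item the $\pi$-Hall subgroups of $G$ are abelian;
\item $G={}^2F_4(q)$ and $r=3$.
\end{enumerate}
\end{enumerate}
Conversely, $G=\PSL_n(q)$ lies in $\D_\pi$ if $2\notin\pi\subseteq\pi(q-1)$ and all primes in $\tau(G)$ exceed $n$. The group $G={}^2G_2(q)$ lies in $\D_\pi$ if $2\in\pi$, $3,7\notin\pi$ and $\tau(G)\subseteq\pi(q+1)$.
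\end{lem}

\begin{lem}[{\cite{Gr86,R09}; see \cite[Lemma 9]{M15}}]\label{ED}
Let $2\notin\pi$ and let $S\in\E_\pi\setminus\D_\pi$ be simple. Then one of the following holds.
\begin{enumerate}[\rm(a)]
\item $S=O'N$ and $\pi\cap\pi(S)=\{3,5\}$.
\item $S$ is of Lie type over $\F_q$, its characteristic $p\in\pi$ divides $|W(S)|$, and the other primes in $\pi\cap\pi(S)$ divide $q-1$ but not $|W(S)|$.
\item $S$ is $F_4(q)$, $E_6^\varepsilon(q)$, $E_7(q)$ or $E_8(q)$, where $\varepsilon=\pm1$ and $\pi\cap\pi(S)\subseteq\pi(q-\varepsilon)$. Here $r(S)=3$, or $r(S)=5$ and $S=E_8(q)$.
\item $S$ is $\pi$-defective.
\end{enumerate}
\end{lem}

Let $S=\PSL_n^\eta(q)$ be $\pi$-defective and $r=r(S)$. The centre of $\SL_n^\eta(q)$ is a $\pi'$-group, so we may regard $\pi$-subgroups of $S$ as groups of matrices. We use a basis $v_1,\dots,v_n$, orthonormal if $\eta=-1$. Let $T$ be the $\tau(S)$-Hall subgroup of the diagonal subgroup of $\SL_n^\eta(q)$. Let $R$ be generated by the permutation matrices of $d=[n/r]$ disjoint $r$-cycles, the first being $(1\,2\dots r)$.

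\begin{lem}\label{def}
In this notation the following hold.
\begin{enumerate}[\rm(a)]
\item $r\le n\le r(r-2)$, and $TR$ is a nonabelian $\pi$-Hall subgroup of $S$. For $t\in\tau(S)$ the group $O_t(T)$ has rank $n-1$.
\item $S\notin\D_\pi$.
\item $r$ divides neither $|\Out(S)|$ nor $|C_{\Aut(S)}(T)|$.
\item There is a $\pi'$-element $y\in N_S(T)$ such that, for each $t\in\tau(S)$, the group $[O_t(T),y]$ has rank $\log_r\delta(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) As $r$ divides $|S|$, we have $n\ge r-1$, whence $d\ge1$. Write $n=dr+k=d(r-1)+(d+k)$. Then $d+k\le r-2$, which gives the bounds on $n$. The order formula now gives $|S|_r=r^d$ and $|S|_t=(q-\eta)_t^{n-1}$. Since $t\nmid n$, a monomial matrix whose permutation has $j$ cycles centralizes a subgroup of rank exactly $j-1$ in $O_t(T)$. In particular, $TR$ is nonabelian.

(b) An element of order $r$ in $\GL_{r-1}^\eta(q)$ has determinant $1$. It centralizes the matrices in $O_t(T)$ that are scalar on $\langle v_1,\dots,v_{r-1}\rangle$, and these form a group of rank $n-r+1$. In $TR$, an element of order $r$ centralizes only $t$-subgroups of rank at most $n-r$.

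(c) We have $r\nmid q-\eta$. Also $q$ is not an $r$th power, since $r^2\nmid q^{r-1}-1$. So $r\nmid|\Out(S)|$. The $n$ weights of $T$ are distinct, so $C_S(T)$ is diagonal and has order prime to $r$.

(d) Take a signed permutation matrix of determinant $1$ whose permutation is an $n$-cycle if $r\nmid n$, and an $(n-1)$-cycle if $r\mid n$. Now apply the rank count in (a).
\end{proof}

Let $\ov G$ be a connected reductive group in characteristic $p$, and let $\sigma$ be the Frobenius map of an $\F_q$-structure, with fixed point group $\ov G_\sigma$. A {\it Sylow $\Phi_e$-torus} is a $\sigma$-stable torus whose order polynomial is the full power of the cyclotomic polynomial $\Phi_e$ dividing the order polynomial of $\ov G$. By \cite[Theorem 3.4]{BM}, these tori exist and are conjugate under $\ov G_\sigma$. Moreover, their number is $f(q)$, where $f\equiv1\pmod{\Phi_e}$ is a rational multiple of a product of powers of $x$ and of cyclotomic polynomials.

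\begin{lem}\label{tori}
Let $\ov T$ be a Sylow $\Phi_e$-torus of $\ov G$, and let $N$ be its normalizer in $\ov G_\sigma$.
\begin{enumerate}[\rm(a)]
\item Let $\ov G$ be simple and simply connected, and let $Z=Z(\ov G_\sigma)$. Suppose that $t\ge5$ is a prime, $t\neq p$, $e=e(q,t)$, and $\ov G_\sigma/Z$ has abelian Sylow $t$-subgroups. Then $t\nmid|Z|$, and $\ov T_\sigma$ contains a Sylow $t$-subgroup of $\ov G_\sigma$.
\item If $P\le\ov T_\sigma$, then $N_{\ov G_\sigma}(P)=C_{\ov G_\sigma}(P)N_N(P)$.
\item Let $q\equiv\varepsilon\pmod 4$, where $(\varepsilon,e)=(1,1)$ or $(-1,2)$. If $P\le\ov T_\sigma$, then $|N_{\ov G_\sigma}(P):N_N(P)|$ is odd.
\item For each $Y\le N$ there is an integer $m(Y)$ with the following property. For every odd prime $s\nmid p|Y|$ with $e(q,s)=e$, the centralizer of $Y$ in $O_s(\ov T_\sigma)$ has rank $m(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $t$ divides $|Z|$, then $\ov G_\sigma/Z=\PSL_n^\eta(q)$ with $t\mid\gcd(n,q-\eta)$, and its monomial subgroup has nonabelian Sylow $t$-subgroups. So $t\nmid |Z|$. The last assertion is the description of abelian Sylow subgroups in \cite{EM}.

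(b), (c) The group $N_{\ov G_\sigma}(P)$ permutes the Sylow $\Phi_e$-tori of the reductive group $\ov C=C_{\ov G}(P)^\circ$. One of them is $\ov T$, and $\ov C_\sigma$ is transitive on them. This gives (b), and shows that the index in (c) is $f(q)$, with $f$ formed for $\ov C$. We have $f(\varepsilon)=1$, so $\Phi_e\nmid f$. For $j\ne e$ we have $\Phi_j(q)\equiv\Phi_j(\varepsilon)\not\equiv0\pmod4$. Hence $f(q)$ and $f(\varepsilon)$ have the same $2$-adic valuation.

(d) On the cocharacter lattice $\Lambda$ of $\ov T$, the map $\sigma$ acts as $q\phi$, where $\Phi_e(\phi)=0$ and $\phi$ commutes with $Y$. So $\phi$ has characteristic polynomial $\Phi_e^{m}$ on the fixed lattice $\Lambda^Y$, for some $m=m(Y)$. As $s\nmid|Y|$, we have $(\Lambda/s\Lambda)^Y=\Lambda^Y/s\Lambda^Y$. The $Y$-fixed $s$-torsion of $\ov T_\sigma$ is the kernel of $q\phi-1$ on this space. Modulo $s$, the polynomial $\Phi_e$ is separable and has the root $q^{-1}$. So this kernel has dimension $m$.
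\end{proof}

\begin{lem}\label{weyl}
Let $G$ be a simple group of Lie type in odd characteristic $p$, and let $s$ be an odd prime not dividing $|W(G)|$. For a prime $\ell\ne p$, every $\ell$-subgroup of a section of $G$ has an abelian subgroup of index dividing $(2s-1)!$.
\end{lem}

\begin{proof}
An $\ell$-subgroup of $G$ normalizes a maximal torus of the ambient algebraic group \cite[II.5.16]{SS}. So it suffices to show that the order $w$ of the Weyl group of the algebraic group divides $(2s-1)!$. In type $A_l$ we have $l+1\le2s-1$. In types $B_l$, $C_l$ and $D_l$, apart from ${}^3D_4$, the number $w$ divides $2^{s-1}s!$, which divides $(2s-1)!$. For ${}^2G_2$ we have $w=12$. For $G_2$, ${}^3D_4$, $F_4$ and $E_6^\pm$ we have $s\ge5$ and $w\mid9!$. For $E_7$ and $E_8$ we have $s\ge11$ and $w\mid21!$.
\end{proof}

The last lemma follows by induction from the lists of maximal subgroups in \cite{Atlas,BHR,Malle}. The list in \cite{Malle} is taken with the correction in \cite{Craven}, which adds $\mathrm{PGL}_2(13)<{}^2F_4(8)$.

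\begin{lem}\label{small}
Let $S$ be a nonabelian simple section of $G$.
\begin{enumerate}[\rm(a)]
\item If $G$ is $\PSL_2(5^f)$, $\PSp_4(5^f)$ or $\PSU_m(5^f)$ with $m\le5$, then $S$ is of Lie type in characteristic $5$, or is one of $A_6$, $A_7$, $\PSL_2(7)$, $\PSL_2(11)$, $\PSU_4(2)$.
\item If $G={}^2F_4(2^f)'$, then $S$ is one of $\PSL_2(2^a)$, ${}^2B_2(2^a)$, $\PSp_4(2^a)'$, ${}^2F_4(2^a)'$, $\PSL_2(13)$, $\PSL_2(25)$, $\PSL_3(3)$, or $\PSU_3(2^a)$ with $a$ odd.
\end{enumerate}
\end{lem}

\section{Proof of the main theorem}

The ``only if'' part of (a) follows from Lemmas \ref{gen}(d) and \ref{def}(b). For the rest, project $M$ onto the factors of a composition series of $G$. These factors lie in $\D_\pi$. The projections have, taken together, the same composition factors as $M$, and the product of their indices is $|G:M|$. By Lemma~\ref{gen}(a,d), it therefore suffices to prove two statements for a simple $\D_\pi$-group $G$:
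\begin{itemize}
\item every simple section of $G$ in $\E_\pi\setminus\D_\pi$ is $\pi$-defective;
\item $\delta(M)$ divides $|G:M|$ for all $M\le G$.
\end{itemize}
If $G$ is a $\pi$-group or $|\pi\cap\pi(G)|\le1$, then all sections of $G$ lie in $\D_\pi$ and both statements are trivial. So let $G$ be as in Lemma~\ref{Dpi}, with $r=r(G)$ and $\tau=\tau(G)$. When a section $S$ is of Lie type, we write $q_1$ and $p_1$ for its field size and characteristic.

\step1 If $2\in\pi$, then every simple section $S\in\E_\pi$ of $G$ lies in $\D_\pi$.

\begin{proof}
We may assume $\tau(S)\ne\varnothing$. By Lemmas \ref{Dpi}(c) and \ref{hall}(c), we have $3\notin\pi$, and every $\pi$-subgroup of $S$ has a normal abelian $2$-complement. So $S$ is not a $\pi$-group and has no $\pi$-subgroup $2^3{:}7$. By Lemma~\ref{hall}(a), $S$ is of Lie type.

If $p_1=2$, then a $\pi$-Hall subgroup of $S$ is nilpotent by Lemma~\ref{hall}(b), and we are done. If $p_1\in\pi$ is odd, the same lemma puts a Sylow $2$-subgroup inside a Borel subgroup. This is impossible, because the index of a Borel subgroup is a sum of $|W(S)|$ odd numbers. So $p_1\notin\pi$. If $S={}^2G_2(q_1)$, then $7\notin\pi$, since $2^3{:}7\le S$. In that case $S\in\D_\pi$ by Lemmas \ref{hall}(c) and \ref{Dpi}.

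Otherwise write $S=\wt S/Z$, where $\wt S$ is the fixed point group in the simply connected algebraic group. Choose $e$ for $q_1$ as in Lemma~\ref{tori}(c). By Lemma~\ref{hall}(c), $e(q_1,t)=e$ for all $t\in\tau(S)$. By Lemma~\ref{tori}(a), $\wt S$ satisfies $(*)$, and a Sylow $\Phi_e$-torus $\ov T$ contains a $\tau(S)$-Hall subgroup $T$ of $\wt S$. Let $N=N_{\wt S}(\ov T)$, and fix a Sylow $2$-subgroup $R$ of $N$.

Let $K$ be a $\pi$-subgroup of $\wt S$, with normal $2$-complement $P$. By Lemma~\ref{gen}(c) we may assume $P\le T$. By Lemma~\ref{tori}(c), a Sylow $2$-subgroup of $K$ is conjugate in $N_{\wt S}(P)$ into $N$. Hence $K$ is conjugate into $N$. The $\pi$-subgroups of $N/T$ are $2$-groups, so $K$ is conjugate into $TR$. Thus $\wt S$ and $S$ lie in $\D_\pi$.
\end{proof}

From now on $2\notin\pi$.

\step2 If $S\in\E_\pi\setminus\D_\pi$ is a simple section of $G$, then $G$ is of Lie type and $S$ is $\pi$-defective.

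\begin{proof}
The group $S$ is listed in Lemma~\ref{ED}. In case (b) of that lemma $p_1=r(S)$, since the prime divisors of $|W(S)|$ form an initial segment of the primes. So in every case $|S|$ is divisible either by $r(S)^2$, or by $t^{r(S)-1}$ with $t\in\tau(S)$. This excludes Lemma~\ref{Dpi}(a). By Lemma~\ref{hall}, one of the following holds for all $\pi$-subgroups $K$ of sections of $G$:
\begin{enumerate}[(i)]
\item $p\notin\pi$, and $K$ has a normal abelian $\tau$-Hall subgroup;
\item $p\in\pi$, and $K/O_p(K)$ is abelian.
\end{enumerate}
In both cases all such $K$ have Sylow towers for one and the same ordering of $\pi$. Note also that a $\pi$-Hall subgroup of $S$ is not nilpotent. We exclude cases (a)--(c) of Lemma~\ref{ED} in turn.

Let $S=O'N$. Under (i), a Hall subgroup of order $3^4\cdot5$ would have a normal Sylow $5$-subgroup and so be nilpotent. Under (ii), we have $p\in\{3,5\}$ and $3\nmid|W(G)|$. Then Lemma~\ref{weyl} forces the Sylow $7$-subgroup $7^{1+2}$ of $S$ to be abelian, which is false.

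Let $S$ be as in (b). A Borel subgroup has index congruent to $|W(S)|$ modulo $q_1-1$, so it contains a $\pi$-Hall subgroup. Hence, for some $t\in\tau(S)$, the Sylow $t$-subgroup $P$ of a Cartan subgroup acts nontrivially on a $p_1$-group. On the other hand, an element of order $p_1$ of $W(S)$ acts nontrivially on $P$. This is Minkowski's lemma in the simply connected version, and by coprime action it persists modulo the centre. These two actions cannot both occur in groups with Sylow towers for the same ordering.

Let $S$ be as in (c). By Lemma~\ref{hall}(d), it is enough to show that $S$ satisfies $(*)$. Under (i) this is clear. Under (ii), the $\pi$-Hall subgroup of $S$ is not nilpotent and has a normal abelian $\tau(S)$-Hall subgroup, so $p\in\tau(S)$. Then every $\pi$-subgroup of $S$ has a normal $\tau(S)$-Hall subgroup, which is abelian by Lemma~\ref{gen}(c).
\end{proof}

This proves part (a) of the theorem.

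\step3 If $G$ has a $\pi$-defective section $S=\PSL_n^\eta(q_1)$, then $G$ satisfies (d1) of Lemma~\ref{Dpi}, and $r(S)=r$.

\begin{proof}
By Step 2, $G$ satisfies (b) or (d) of Lemma~\ref{Dpi}.

Suppose (b) holds, and put $s=r(S)$. By (ii) and Lemma~\ref{def}(a), we have $p\in\tau(S)$. So $p>s$ and $p\mid q_1-\eta$. Let $U\le S$ be the unipotent radical of the stabilizer of an incident point--hyperplane pair if $\eta=1$, or of an isotropic point if $\eta=-1$. Commutation induces a nondegenerate alternating form on $U/Z(U)\simeq\F_{q_1}^{2(n-2)}$. Composing it with the trace to $\F_{p_1}$, we see that every abelian subgroup of $U$ has index divisible by $q_1^{n-2}$. By Lemma~\ref{weyl},
$$q_1^{n-2}\ \text{ divides }\ \big((2s-1)!\big)_{p_1}\le p_1^{(2s-2)/(p_1-1)}\le4^{s-1}.$$
If $s\ge5$, then $q_1\ge7$ and $q_1^{n-2}\ge7^{s-2}>4^{s-1}$, a contradiction. So $s=n=3$ and $q_1\mid120$. The conditions $p\mid q_1-\eta$ and $(q_1^2-1)_3=3$ leave only $S=\PSU_3(4)$ with $p=5$. As $3\nmid|W(G)|$, the group $G$ is listed in Lemma~\ref{small}(a), and that lemma excludes $S$.

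So (d) holds. The $\pi$-Hall subgroups of $S$ are nonabelian. This excludes (d3), and by (i) it gives $r(S)=r$. In case (d2), the Sylow $t$-subgroups of $G$ for $t\in\tau$ are abelian of rank $[m/r]\le r-2$, whereas $S$ has $t$-rank $n-1\ge r-1$ for $t\in\tau(S)$. In case (d4), we have $n=3$ and $\eta q_1\equiv2\pmod3$, and no such group appears in Lemma~\ref{small}(b).
\end{proof}

\step4 If $G$ satisfies (d1), then $\delta(M)$ divides $|G:M|$ for every $M\le G$.

\begin{proof}
Put $e=e(q,r)$. Replace $G$ by its simply connected version $\ov G_\sigma$, and $M$ by its preimage. By Lemmas \ref{gen}(d) and \ref{tori}(a), $G$ still satisfies $\D_\pi$ and $(*)$, and each Sylow $\Phi_e$-torus contains a $\tau$-Hall subgroup of $G$. By Step 3, $\delta(M)$ is a power of $r$. We may assume $\delta(M)>1$.

{\it The structure of $M$.} Let $D$ be the largest normal subgroup of $M$ without $\pi$-defective composition factors, and let $R_D$ be a Sylow $r$-subgroup of $D$. By the Frattini argument, there is a subgroup $M_0$ minimal subject to $R_D\le M_0\le N_M(R_D)$ and $DM_0=M$. Then $(M_0\cap D)/R_D$ lies in the Frattini subgroup of $M_0/R_D$, so it is nilpotent. Also $|M_0|_r=|M|_r$ and $\delta(M_0)=\delta(M)$. Replacing $M$ by $M_0$, we assume that $D$ is solvable and that $R_D$ is normal in $M$.

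The socle of $M/D$ is a product $E/D=S_1\times\dots\times S_k$ of $\pi$-defective groups, and it has trivial centralizer. By Lemma~\ref{gen}(b), $E\in\E_\pi$. Let $Q$ be the normal $\tau$-Hall subgroup of a $\pi$-Hall subgroup of $E$. Its image in $E/D$ is $Q_1\times\dots\times Q_k$, where $Q_i\ne1$ is a $\tau$-Hall subgroup of $S_i$. We have $M=EN_M(Q)$, and $|M:N_M(Q)|$ is a $\pi'$-number. So $N_M(Q)$ contains a Sylow $r$-subgroup $R_M$ of $M$.

All $\tau$-subgroups of $G$ are abelian. Hence the $\tau$-elements of $N_M(Q)$ centralize $Q$, and so normalize each $S_i$. Therefore $M$ induces a $\tau'$-group of permutations on $\{S_1,\dots,S_k\}$. The groups $\Out(S_i)$ are solvable, so $M/E$ has no $\pi$-defective composition factor. Thus
$$\delta(M)=r^{c_1+\dots+c_k},\qquad\text{where } r^{c_i}=\delta(S_i).$$

{\it A lower bound for the index.} As $G\in\D_\pi$, there is a $\pi$-Hall subgroup $TR$ of $G$ with $Q\le T=O_\tau(TR)$ and $R_M\le R$, where $R$ is a Sylow $r$-subgroup. Choose a Sylow $\Phi_e$-torus $\ov T$ containing $T$, and put $A=O_r(\ov T_\sigma)$. Conjugating $\ov T$ by an element of $N_G(T)$, we may assume $A\le R$. With $B=A\cap R_M$ we have
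\begin{equation}\label{AB}
|G:M|_r=|R:R_M|\ge|A:B|.
\end{equation}
The group $B$ centralizes $Q$. So it normalizes each $S_i$, and it centralizes each $S_i$ by Lemma~\ref{def}(c). Hence $B\le R_D$.

{\it A subgroup centralizing $B$.} By $(*)$, the group $Q$ centralizes $R_D$. So the normal subgroup $C=C_E(R_D)$ of $E$ contains $Q$, and therefore maps onto $E/D$. By the Frattini argument, $N_C(Q)$ maps onto $\prod N_{S_i}(Q_i)$. Choose $y_i\in N_{S_i}(Q_i)$ as in Lemma~\ref{def}(d), and let $X\le N_C(Q)$ map onto $\langle y_1\rangle\times\dots\times\langle y_k\rangle$.

The group $X$ normalizes $Q$ and centralizes $B$. By Lemma~\ref{tori}(b), some subgroup $X_1$ of $N_G(\ov T)$ induces on $QB$ the same automorphisms as $X$. The group induced on $Q/(Q\cap D)=\prod Q_i$ is a $\pi'$-group. By Lemma~\ref{gen}(a), it is induced by a $\pi'$-subgroup $Y$ of $X_1$. Note that $B\le C_A(Y)$.

{\it Comparison of ranks.} Let $Y_i$ be the centralizer of $Q_1\times\dots\times Q_i$ in $Y$, with $Y_0=Y$. Then $Y_{i-1}$ induces on $Q_i$ the same group as $\langle y_i\rangle$. Fix $i$ and $t\in\tau(S_i)$, and let $V$ be the centralizer of $Y_i$ in $O_t(T)$. By coprime action,
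$$V=C_V(Y_{i-1})\times[V,Y_{i-1}].$$
By Lemma~\ref{tori}(d), the second factor has rank $m(Y_i)-m(Y_{i-1})$. Again by coprime action, $V\cap Q$ maps onto $O_t(Q_i)$. So $[O_t(Q_i),y_i]$ is a section of $[V,Y_{i-1}]$, and
$$m(Y_i)-m(Y_{i-1})\ge c_i.$$
Summing over $i$ gives $m(1)-m(Y)\ge c_1+\dots+c_k$. Now apply Lemma~\ref{tori}(d) to the prime $r$. The group $[A,Y]$ has rank $m(1)-m(Y)$, so
$$|A:B|\ge|A:C_A(Y)|=|[A,Y]|\ge r^{c_1+\dots+c_k}=\delta(M).$$
Together with \eqref{AB}, this proves the step, and with it part (b) of the theorem.
\end{proof}

\step5 The last assertion of Theorem~\ref{main} and both corollaries hold.

\begin{proof}
Let $S=\PSL_n^\eta(q)$ be $\pi$-defective with $\pi\subseteq\pi(S)$, and put $r=r(S)$. As $r-1$ is even, $S\le G=\PSL_n(q^{r-1})$. By Lemma~\ref{Dpi}, $G\in\D_\pi$. For $t\in\tau(S)$ we have $(q^{r-1}-1)_t=(q-\eta)_t$, so $|G|_t=|S|_t$. Also $|G|_r=r^{n-1}(n!)_r/\gcd(n,r)$ and $|S|_r=(n!)_r$. Thus $|G:S|_\pi=\delta(S)$.

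Since $n\ge r$, the number $\delta(S)$ is always divisible by $r^{r-2}$. This gives the first part of Corollary~\ref{index}. For the second part, use Dirichlet's theorem to choose a prime $q$ that is a primitive root modulo $r^2$ and is congruent to $1$ modulo every other prime in $\pi$. Then take $S=\PSL_r(q)$.

For Corollary~\ref{W}, it is enough to find a section outside $\E_\pi$ in each $\pi$-defective group $\PSL_n^\eta(q)$. Take $L=\PSL_{r-1}^\eta(q)$, whose order is divisible by $r$. Its $\tau(L)$-Hall subgroups are conjugate to a diagonal one. The normalizer of the latter is monomial, and so has order prime to $r$. By Lemma~\ref{hall}(c), $L\notin\E_\pi$.
\end{proof}

\section{Proof of Theorem \ref{prn}}

In this section $2\notin\pi$, and ``Hall'' means ``$\pi$-Hall'' unless another set is named. We say that an $\E_\pi$-group $G$ {\it satisfies} (P) if the following holds.
\begin{quote}
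Let $M$ be an overgroup of a Hall subgroup of $G$. If a $\pi$-group $K$ acts on $G$, leaving invariant both $M$ and some Hall subgroup of $G$, then $K$ leaves invariant some Hall subgroup of $M$.
\end{quote}
Property (P) implies that a Hall subgroup $H$ is strongly pronormal. Indeed, if $K\le H^g$, then $K$ normalizes a Hall subgroup of $\langle H,K\rangle$. Hence $K$ lies in it, and Lemma~\ref{gen}(b) applies.

\step1 If all composition factors of $G$ satisfy (P), then so does $G$.

\begin{proof}
We use induction on $|G|$. Suppose that $N$ is a proper nontrivial characteristic subgroup. Then $K$ fixes a Hall subgroup of $MN/N$; let $M_1$ be its preimage in $M$. Also $K$ fixes a Hall subgroup $H_1$ of $M\cap N$. By the Frattini argument, $N_{M_1}(H_1)$ has $\pi'$-index in $M$. It is $K$-invariant and $\pi$-separable, so $K$ fixes one of its Hall subgroups.

Otherwise $G=S_1\times\dots\times S_k$ with the $S_i$ simple, and we may assume that they are nonabelian. Each $M\cap S_i$ contains a Hall subgroup of $S_i$. Take one $S_i$ from each $K$-orbit, and use (P) to choose an $N_K(S_i)$-invariant Hall subgroup of $M\cap S_i$. The product of the $K$-images of these subgroups is a $K$-invariant Hall subgroup of $M$.
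\end{proof}

\step2 A simple $\E_\pi$-group $S$ satisfies (P), unless it is $\pi$-defective with $n>r(S)$.

\begin{proof}
If $S\in\D_\pi$, then $M\in\D_\pi$ by Corollary~\ref{index}, and (P) follows. So let $S$ be as in Lemma~\ref{ED}. We may assume $K\le\Aut(S)$. The $\pi$-group $K\cap S$ normalizes $M$, which has $\pi'$-index in $S$, so $K\cap S\le M$. For the same reason, $K\cap S$ lies in a Hall subgroup of $S$.

{\it Case} (a). Here $|\Out(S)|=2$, so $K\le M$. A Hall subgroup is $3^4{:}5$ with irreducible action. So $K$ is either a Hall subgroup or a group of prime power order, and (P) follows from Sylow's theorem.

{\it Case} (b). The group $M$ contains a Sylow $p$-subgroup of $S$. By Tits' lemma \cite[Theorem 2.6.7]{GLS}, applied to $S$ and its Levi subgroups, we have $O^{p'}(P)\le M\le P$ for a parabolic subgroup $P$, possibly equal to $S$. Then $P=N_S(O^{p'}(M))$ is $K$-invariant. By Lemma~\ref{hall}(b), $K$ normalizes a Sylow $p$-subgroup $U$ of $S$. By the Bruhat decomposition, $U_1=(U\cap P)O_p(P)$ is a Sylow $p$-subgroup of $P$, and hence of $M$. The group $N_M(U_1)$ is solvable and $K$-invariant, and it contains a Hall subgroup of $M$. This gives (P).

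{\it Case} (c), {\it and case} (d) {\it with} $n=r(S)$. Put $r=r(S)$ and $\rho=\pi\setminus\{r\}$. In these cases $r=\min\pi$. Hall subgroups of $S$ have the form $TR$, where $T$ is a normal abelian $\rho$-Hall subgroup and $R$ is a Sylow $r$-subgroup.

In case (c) we need some more information. In the simply connected version $\wt S$, the group $T$ lies in a maximal torus $\ov T$ with $\ov T_\sigma\simeq(q-\varepsilon)^l$, where $l$ is the rank. By Minkowski's lemma, the $s$-torsion of $\ov T$ has centralizer $\ov T$ for each $s\in\pi\cap\pi(S)$. The $r$-torsion of $\ov T$ is the only elementary abelian subgroup of rank $l$ in any $r$-subgroup of $\wt S$ that contains it \cite[10-2]{GL}. Let $E$ be its image in $S$. We conclude that
\begin{equation}\label{E}
\begin{gathered}
N_{\Aut(S)}(E)=N_{\Aut(S)}(T),\qquad E\le R,\\
\text{every $r$-subgroup of $\Aut(S)$ containing $E$ normalizes $E$.}
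\end{gathered}
\end{equation}

We claim that {\it every $\pi$-subgroup $J\le\Aut(S)$ containing a Hall subgroup $TR$ of $S$ has a normal $r$-complement}. In case (d) we have $|J|_r=r$, and this is Burnside's theorem.

In case (c), the quotient $J/TR$ is a subgroup of odd order in $\Out(S)$, so it is abelian. By the Frattini argument and coprime action, it suffices to show that every $r'$-element $y\in N_J(R)$ centralizes $R$. We have $y\in S\psi$, where $\psi$ is a field automorphism of order $m$ prime to $2r$. Write $q=q_0^m$. Since $r\in\{3,5\}$, the number $m$ is prime to $r(r-1)$, and so $(q^i\pm1)_r=(q_0^i\pm1)_r$ for all $i$. Thus $\psi$ centralizes a Sylow $r$-subgroup of $S$. Conjugating $\psi$, we may assume that this subgroup is $R$. So $y$ acts on $R$ as an element $u\in N_S(R)$, which we may take to be a $\rho$-element. By \eqref{E}, $u$ normalizes $T$. Hence $u\in T$, and $[R,u]\le R\cap T=1$. This proves the claim.

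By the claim, $K$ has a normal $r$-complement $K_1$. Put $X=MK$. By Lemma~\ref{gen}(c,d), $X\in\D_\rho$. So we can choose a Hall subgroup $TR\le M$ such that $K_1$ normalizes $T$. The groups $N_X(T)$ and $N_S(T)K_1$ lie in $\D_\pi$, because $T$ is a normal $\rho$-Hall subgroup of $N_S(T)$. It is therefore enough to conjugate $K$ into $N_X(T)$ by an element of $X$. If $K=K_1$, there is nothing to prove. Otherwise, by Sylow's theorem, it suffices to show that
\begin{equation}\label{goal}
N_X(T)\text{ contains a Sylow $r$-subgroup of }N_X(K_1).
\end{equation}

In case (c), $K_1$ normalizes $E$, and it normalizes a Hall subgroup of $N_S(T)$, which contains $E$. By the claim, $[K_1,E]=1$. As $E\le M$, some Sylow $r$-subgroup of $N_X(K_1)$ contains $E$. Now \eqref{E} gives \eqref{goal}.

In case (d), we have $S=\SL_r^\eta(q)$ and $|X|_r=r$. Let $x\in K\cap S$ have order $r$, and put $P=K_1\cap S\le T$. Suppose first that $P\ne1$. The group $P\langle x\rangle$ lies in a Hall subgroup $T'\langle x\rangle$ of $S$, and $x$ permutes the $r$ weight spaces of $T'$ cyclically. As $r$ is prime and $P$ is not scalar, the weights of $P$ on these spaces are pairwise distinct. So $C_S(P)$ is abelian and $T'=T$. Thus $x$ normalizes $T$, and \eqref{goal} holds.

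Suppose now that $P=1$. Then $SK=S\Psi$ for a group $\Psi\simeq K_1$ of standard field automorphisms. Let $J$ be a Hall subgroup of $N_X(T)$ containing $K_1$. It is a Hall subgroup of $S\Psi$. So it is conjugate to $T_0\langle c\rangle\Psi$, where $T_0$ is diagonal and $c$ is the permutation matrix of an $r$-cycle. Under this conjugation, $K_1$ becomes a complement to $T_0$ in $T_0\Psi$. As a $\Psi$-module, $T_0$ is a direct summand of a direct power of the multiplicative group of the field. Hilbert's Theorem 90 gives $H^1(\Psi,T_0)=0$. So this complement is $T_0$-conjugate to $\Psi$, which centralizes $c$. Hence $K_1$ centralizes an element of order $r$ in $J$, and \eqref{goal} follows.
\end{proof}

\step3 If $G$ has a $\pi$-defective composition factor $S=\PSL_n^\eta(q)$ with $n>r=r(S)$, then a Hall subgroup $H$ of $G$ is not strongly pronormal.

\begin{proof}
Strong pronormality passes to quotients. So we may assume that $S$ is a direct factor of a minimal normal subgroup $N$ of $G$. We may also assume that $H\cap S=TR$, as in Lemma~\ref{def}. The natural module is the direct sum of pairwise nonisomorphic irreducible $TR$-submodules, spanned by the $R$-orbits on the basis. One of them is $V_1=\langle v_1,\dots,v_r\rangle$. Let $L\le S$ be the stabilizer of all these submodules, so that $TR\le L$. The group $N_H(S)$ has odd order, so it acts on $S$ by semilinear maps. Hence it normalizes $L$. Therefore $L^*=\langle L^h\mid h\in H\rangle$ is a direct product with at most one conjugate of $L$ in each simple factor of $N$.

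Let $x$ have order $r$, act on $\langle v_1,\dots,v_{r-1}\rangle$, and fix the other basis vectors. Let $\lambda$ be a field element of order $t\in\tau(S)$. Let $y\in T$ multiply $v_1,\dots,v_{r-1},v_{r+1}$ by $\lambda$, multiply $v_r$ by $\lambda^{-r}$, and fix the other basis vectors. Since $t>n\ge r+1$, we have $\lambda^{-r}\ne\lambda$. The group $K=\langle x,y\rangle$ is cyclic of order $rt$ and lies in $L$.

The element $y$ is scalar on $V'=\langle v_1,\dots,v_{r-1},v_{r+1}\rangle$. As $|\GL_r^\eta(q)|_r=r$, the group $\langle x\rangle$ is conjugate in $\GL^\eta(V')$ to the group generated by an $r$-cycle on this basis. Hence $K$ lies in a Hall subgroup of $S$. So $K$ is conjugate in $G$ to a subgroup of $H$.

Suppose that $K$ is conjugate into $H$ by an element of $\langle H,K\rangle\le L^*H$. Then $K^g\le TR$ for some $g\in L$. The element $x^g$ acts nontrivially on $V_1$, so it permutes the lines $\langle v_1\rangle,\dots,\langle v_r\rangle$ cyclically. The diagonal matrix $y^g$ commutes with $x^g$, so it is scalar on $V_1$. But $g$ preserves $V_1$, and $y$ is not scalar on $V_1$. This is a contradiction.
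\end{proof}

Steps 1--3 prove Theorem~\ref{prn}.

\end{document}
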